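\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assume}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\lam}{\lambda}
\newcommand{\del}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Transition Layers in Mass-Conserving Reaction-Diffusion Systems with Bistable Nonlinearity on General Domains}
\author{Claude}
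\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study mass-conserving reaction-diffusion systems with bistable nonlinearity on bounded smooth domains of any dimension. We construct a stationary transition layer near every nondegenerate hypersurface of constant mean curvature that meets the boundary orthogonally and encloses the volume prescribed by the mass. We then count its unstable eigenvalues exactly, without assuming that the two bulk states are stable. Existence was known on an interval and for radial layers in a ball, and stability only for one layer on an interval with stable bulk states. As applications, we obtain stable layers in generic planar domains and, modulo rotations, in balls. We also prove that radial layers in a ball and periodic multiple layers on an interval are unstable.
\end{abstract}

\section{Introduction}

Reaction-diffusion systems that conserve the total amount of a protein are a standard description of cell polarization. This paper concerns stationary transition layers of
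\begin{equation}\label{sys}
u_t=\ep^2\Delta u+f(u,v),\qquad v_t=D\Delta v-f(u,v)
\end{equation}
in a bounded smooth domain $\Omega\subset\mathbb R^N$, $N\ge1$, with Neumann boundary conditions. Here $D>0$ is fixed, $\ep>0$ is small, and $f$ is smooth and bistable in $u$. We write $P_0$ for the mean value over $\Omega$. The mass $\xi=P_0(u+v)$ does not depend on time. Mori, Jilkine and Edelstein-Keshet \cite{MJE1,MJE2} introduced such systems to explain wave-pinning, in which a front slows down and stops inside the cell.

On an interval, Kuwamura, Teramoto and Ikeda \cite{KTI} constructed a solution with one layer. Under (A1)--(A3) below, they proved that it is stable if $J'(v^*)>0$. Ikeda and Kuwamura \cite{IK} proved that it is unstable if $J'(v^*)<0$, under the same assumptions. Higher dimensions and the stability of multiple layers were left for future work in \cite{KTI}. He, Liu and Ye \cite{HLY} recently constructed radial layers in a ball and deferred the question of their stability. For other domains, formal asymptotics predict that the layer moves by volume-preserving mean curvature flow \cite{MJE2,KSU}.

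Our purpose is to prove existence and a sharp stability criterion in general domains, and to remove (A3). For the scalar Allen--Cahn equation, layers near nondegenerate hypersurfaces were constructed by Pacard and Ritor\'e \cite{PR} and by Sakamoto \cite{Sa}. Unlike that equation, \eqref{sys} has in general no gradient structure, and its linearization is not self-adjoint. We begin with the assumptions.

\begin{assume}
(A1) For $v$ near $v^*$, the function $f(\cdot,v)$ has exactly three zeros $h^-(v)<h^0(v)<h^+(v)$, with $f_u<0$ at $h^\pm(v)$ and $f_u>0$ at $h^0(v)$.

\noindent (A2) The function $J(v)=\int_{h^-(v)}^{h^+(v)}f(u,v)\,du$ satisfies $J(v^*)=0$ and
\[
J':=J'(v^*)=\int_{h^-(v^*)}^{h^+(v^*)}f_v(u,v^*)\,du\ne0 .
\]
(A3) $f_u(h^\pm(v^*),v^*)<f_v(h^\pm(v^*),v^*)$.
\end{assume}

Conditions (A1) and (A2) are in force throughout, and (A3) only where stated. We write $h^\pm=h^\pm(v^*)$ and $[h]=h^+-h^-$, and fix $\xi\in(v^*+h^-,v^*+h^+)$.

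Let $\Gamma\subset\overline\Omega$ be a compact smooth embedded hypersurface, with $\del\Gamma=\Gamma\cap\del\Omega$, which is the common boundary in $\Omega$ of two open sets $\Omega_\pm$ partitioning $\Omega\setminus\Gamma$. Let $\nu$ be its unit normal pointing into $\Omega_+$, $A$ its second fundamental form, and $n$ the outer normal of $\del\Omega$. Put $U^*=h^\pm$ on $\Omega_\pm$. We call $\Gamma$ an \emph{interface} if $H=\operatorname{div}_\Gamma\nu$ is constant, $\Gamma$ meets $\del\Omega$ orthogonally, and
\begin{equation}\label{vol}
v^*+P_0U^*=\xi .
\end{equation}
The second variation of area is
\[
q(\theta,\theta)=\int_\Gamma\bigl(|\nabla\theta|^2-|A|^2|\theta|^2\bigr)-\int_{\del\Gamma}\Pi|\theta|^2,\qquad \Pi=\nabla_\nu n\cdot\nu .
\]
Let $\Lambda_1\le\Lambda_2\le\cdots$ be its eigenvalues on $\{\theta\in H^1(\Gamma):\int_\Gamma\theta=0\}$, relative to the $L^2$ norm. We call $\Gamma$ \emph{nondegenerate} if no $\Lambda_j$ vanishes, and we denote by $i(\Gamma)$ the number of negative $\Lambda_j$. When $N=1$, $\Gamma$ is a finite set, integrals over it are sums, and $q=0$.

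Let $\cL^\ep$ be the linearization of \eqref{sys} at a stationary solution, acting on
\[
X=\{(\vp,\psi)\in L^2(\Omega)^2:P_0(\vp+\psi)=0\}.
\]
With the step functions $f_u^*=f_u(U^*,v^*)$ and $f_v^*=f_v(U^*,v^*)$, we define on $X$ the \emph{bulk operator}
\[
\cL^0(\vp,\psi)=\bigl(f_u^*\vp+f_v^*\psi,\ D\Delta\psi-f_u^*\vp-f_v^*\psi\bigr),\qquad \del_n\psi=0,
\]
and we put $M=1-P_0(f_v^*/f_u^*)$. Finally, $\cN(\cL)$ is the number of eigenvalues of $\cL$ with positive real part, counted with algebraic multiplicity. A solution is \emph{unstable} if $\cN(\cL^\ep)>0$, and \emph{stable} if all eigenvalues of $\cL^\ep$ have negative real part. These properties imply, respectively, nonlinear instability and exponential stability among solutions of the same mass \cite[Chapter 5]{He}.

\begin{theo}\label{main}
Assume (A1) and (A2), and let $\Gamma$ be a nondegenerate interface. For small $\ep$, \eqref{sys} has a stationary solution $(u^\ep,v^\ep)$ of mass $\xi$ such that, as $\ep\to0$, $u^\ep\to U^*$ uniformly on compact subsets of $\overline\Omega\setminus\Gamma$ and $v^\ep\to v^*$ uniformly. Moreover, the following hold for small $\ep$.
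\begin{enumerate}
\item[(i)] The solution is unstable if $J'<0$, or $i(\Gamma)>0$, or $\cN(\cL^0)>0$.
\item[(ii)] If $\cL^0$ has no eigenvalue on $i\mathbb R$, then neither has $\cL^\ep$, and
\begin{equation}\label{count}
\cN(\cL^\ep)=i(\Gamma)+\mathbf 1_{\{J'M<0\}}+\cN(\cL^0).
\end{equation}
The solution is then stable if and only if $J'>0$, $i(\Gamma)=0$ and $\cN(\cL^0)=0$.
\item[(iii)] Under (A3), part (ii) applies for every $D>0$, and $\cN(\cL^\ep)=i(\Gamma)+\mathbf 1_{\{J'<0\}}$.
\end{enumerate}
\end{theo}

\begin{remark}
A single point in an interval is nondegenerate and has index $0$. In this case (iii) is the main theorem of \cite{KTI,IK}. Parts (i) and (ii) are new even there. Without (A3), a layer with $J'>0$ can be either stable or unstable (Example \ref{ex1}).
\end{remark}

\begin{remark}
The three terms in \eqref{count} count eigenvalues of order $\ep^2$, $\ep$ and $1$. They correspond to the shape of the interface, the volume it encloses, and the bulk.
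\end{remark}

The paper is arranged as follows. Section 2 constructs the solutions, also for interfaces whose degeneracy can be removed by symmetry. Section 3 locates the eigenvalues and proves Theorem \ref{main}. Section 4 treats planar domains, balls and multiple layers. Section 5 states what remains open.

\section{Existence of transition layer solutions}

Put $\delta=\ep^2/D$ and $\tau=1-\delta$. For a stationary solution, $\delta u+v$ is harmonic and therefore equal to a constant $c$. So we must solve
\begin{equation}\label{stat}
\ep^2\Delta u+f(u,c-\delta u)=0,\qquad \del_nu=0,\qquad c+\tau P_0u=\xi .
\end{equation}
In this section we write $\delta=\ep\delta_1$ and treat $\delta_1$ as a bounded parameter. All estimates are thus uniform for $D\ge D_0\ep$, which is the range considered in \cite{HLY}.

Let $\cG$ be a compact group of isometries, possibly trivial, that preserves $\Omega_+$ and $\Omega_-$. We call $\Gamma$ \emph{$\cG$-nondegenerate} if $q$ is nondegenerate on the $\cG$-invariant functions of mean zero. All choices below are made $\cG$-invariant. The letters $C,c_*,\kappa$ denote positive constants independent of $\ep$.

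\subsection{Coordinates and model problems}

Let $r$ be the signed distance from a smooth extension of $\Gamma$, with $\nabla r=\nu$ on $\Gamma$. By orthogonality there is a vector field that equals $\nu$ on $\Gamma$ and is tangent to $\del\Omega$. We normalize it so that the derivative of $r$ along it is $1$. Its flow gives coordinates $(s,r)\in\Gamma\times(-r_0,r_0)$ on a tube around $\Gamma$, in which $\del\Omega$ is $\del\Gamma\times(-r_0,r_0)$. The number $r_0$ is small and depends only on $f$ and the geometry.

In these coordinates $dx=m\,ds\,dr$ with $m=1+O(r)$. The inverse metric satisfies $g^{rr}=1$ and $g^{ri}=rZ^i$ for a smooth field $Z$, and $g^{ij}$ is the inverse metric of $\Gamma$ when $r=0$. Hence
\begin{equation}\label{lap}
\Delta=\del_r^2+(\Delta r)\del_r+2rZ^i\del_i\del_r+\Delta_r,\qquad \Delta r=H-r|A|^2+O(r^2),
\end{equation}
where $\Delta_r$ contains only $s$-derivatives. The divergence form of $\Delta$ shows that $\Delta_0=\Delta_\Gamma+Z\cdot\nabla$. On $\del\Omega$ we have
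\begin{equation}\label{bd}
\del_n=(n\cdot\nabla r)\del_r+n^i\del_i,\qquad n\cdot\nabla r=\Pi r+O(r^2),
\end{equation}
and $n^i\del_i$ is the outer conormal derivative of $\Gamma$ when $r=0$. Let $y$ be the distance in $\Gamma$ from $\del\Gamma$, and write $s=(y,s')$ near $\del\Gamma$. If $\del\Gamma$ is empty, all boundary terms below are absent.

Let $Q(z)$ be the increasing solution of $Q''+f(Q,v^*)=0$, $Q(\pm\infty)=h^\pm$, translated so that $\int zQ'^2\,dz=0$. Put $\sigma=\int Q'^2\,dz$ and $\ell=\del_z^2+f_u(Q,v^*)$. Since $\ell Q'=0$, $Q'>0$ and $f_u(h^\pm,v^*)<0$, the operator $\ell$ has a spectral gap:
\begin{equation}\label{gap}
\int\bigl(\vp_z^2-f_u(Q,v^*)\vp^2\bigr)dz\ge c_*\|\vp\|_{H^1(\mathbb R)}^2-C\Bigl(\int\vp Q'\,dz\Bigr)^2 .
\end{equation}
We say that a function \emph{decays} if it and its derivatives decrease exponentially in the unbounded variables.

\begin{lemma}\label{model}
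(i) Suppose that $F-F^\pm$ decays as $z\to\pm\infty$, for some constants $F^\pm$, and that $\int FQ'=0$. Then $\ell U=F$ has a unique bounded solution with $\int UQ'=0$, and $U-F^\pm/f_u(h^\pm,v^*)$ decays as $z\to\pm\infty$.

(ii) Suppose that $F_1(z,\eta)$ and $F_2(z)$ decay, and that $\iint F_1Q'+\int F_2Q'=0$. Then the problem $(\del_\eta^2+\ell)W=F_1$ for $\eta>0$, $\del_\eta W|_{\eta=0}=F_2$, has a unique decaying solution.

Both solutions inherit smooth dependence on parameters from the data.
\end{lemma}

\begin{proof}
Part (i) follows by variation of constants. For (ii), which is the model problem of \cite[Section 2.4]{AM}, write $W=\alpha(\eta)Q'+W^\perp$ with $\int W^\perp Q'\,dz=0$. We obtain $\alpha$ by integrating twice from $\eta=\infty$, and its boundary condition is the stated compatibility condition. By \eqref{gap}, the Lax--Milgram theorem gives $W^\perp$.

Testing with $W^\perp$ times truncations of $e^{2\kappa\eta}$, which preserve the orthogonality, gives decay in $\eta$ for small $\kappa$. Truncations of $e^{2\kappa|z|}$ then give decay in $z$, because $f_u(Q,v^*)\le-c_*$ for large $|z|$. Local elliptic estimates give the decay of derivatives. The assertion on parameters follows from linearity.
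\end{proof}

\subsection{Approximate solutions}

We use an inner expansion with a correction along $\del\Gamma$, as in \cite{AM,Mo}, and include $c$ among the unknowns. Put $e_1=e^{-\kappa|r|/\ep}$ and $e_2=e_1e^{-\kappa y/\ep}$, where $\kappa$ may decrease from line to line.

\begin{lemma}\label{approx}
Let $\Gamma$ be a $\cG$-nondegenerate interface. There are a smooth $\cG$-invariant function $\hat u$ and a constant $\hat c=v^*+O(\ep)$ with the following properties.
\begin{enumerate}
\item[(a)] $\del_n\hat u=0$, and the other two equations in \eqref{stat} hold up to $O(\ep^{N+6})$, the first of them in $C^1(\overline\Omega)$.
\item[(b)] Outside $\{|r|<r_0/2\}$, $\hat u$ is locally constant and equals $U^*+O(\ep)$.
\item[(c)] Let $\rho=\ep\del_r\hat u$. There is a smooth function $\zeta_0(s)$ such that in the tube, with $Q$ evaluated at $r/\ep-\zeta_0$,
\begin{gather*}
\hat u=Q+O(\ep),\qquad \rho=Q'+O(\ep e_1),\qquad |\ep\del_r\rho|+|\del_i\hat u|\le Ce_1,\\
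\del_i\rho=-(\del_i\zeta_0)Q''+O(\ep e_1+e_2),\qquad \ep\del_i\del_j\hat u=O(\ep e_1+e_2).
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
We seek formal series $\zeta=\sum_{k\ge0}\ep^k\zeta_k(s)$, $c=v^*+\sum_{k\ge1}\ep^kc_k$ and $u=U+W$, where
\[
U=Q(z)+\sum_{k\ge1}\ep^kU_k(z,s),\qquad W=\sum_{k\ge1}\ep^kW_k(z,\eta,s'),\qquad z=\frac r\ep-\zeta,\quad \eta=\frac y\ep .
\]
We require that $W_k$ decays, that $U_k-u_k^\pm$ decays as $z\to\pm\infty$ for some constants $u_k^\pm$, and that $U$ alone solves the differential equation.

On functions of $(z,s)$, the derivatives $\del_r$ and $\del_i$ act as $\ep^{-1}\del_z$ and $\del_i-(\del_i\zeta)\del_z$, and $r=\ep(z+\zeta)$. By \eqref{lap},
\[
\ep^2\Delta=\del_z^2+\ep H\del_z+\ep^2\mathcal D[\zeta]+O(\ep^3),
\]
where
\[
\mathcal D[\zeta]Q=-\bigl((z+\zeta)|A|^2+\Delta_\Gamma\zeta+Z\cdot\nabla\zeta\bigr)Q'+\bigl(|\nabla\zeta|^2-2(z+\zeta)Z\cdot\nabla\zeta\bigr)Q''.
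\]
Since $\int Q'Q''=0$ and $\int zQ'Q''=-\sigma/2$, we obtain
\begin{equation}\label{jac}
\int(\mathcal D[\zeta]Q)\,Q'\,dz=-\sigma(\Delta_\Gamma+|A|^2)\zeta .
\end{equation}
The equation of order $\ep$ is $\ell U_1=-HQ'-(c_1-\delta_1Q)f_v(Q,v^*)$. As $H$ is constant and $\int f_v(Q,v^*)Q'=J'\ne0$, Lemma \ref{model}(i) determines $c_1$ and $U_1$.

Let $k\ge1$. We call a quantity \emph{known} if it depends only on $c_j,U_j$ $(j\le k)$, $W_j$ $(j\le k-1)$ and $\zeta_j$ $(j\le k-2)$. Three conditions determine the next coefficients.

\emph{Interior.} At order $\ep^{k+1}$, the sum of $\ell U_{k+1}+c_{k+1}f_v(Q,v^*)$ and the coefficient of $\ep^{k-1}$ in $\mathcal D[\zeta]Q$ is known. Powers of $z$ multiply only derivatives of $U$, which decay. So Lemma \ref{model}(i) applies, and by \eqref{jac} the solvability condition is
\begin{equation}\label{r1}
\sigma(\Delta_\Gamma+|A|^2)\zeta_{k-1}-J'c_{k+1}=\text{known}\quad\text{on }\Gamma .
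\end{equation}

\emph{Boundary.} Subtract the equation for $U$ from that for $U+W$, and expand the coefficients in $y=\ep\eta$. On functions of $(z,\eta,s')$ we have $\ep^2\Delta=\del_z^2+\del_\eta^2+O(\ep)$ and $\ep\del_n=-\del_\eta+O(\ep)$, and $\zeta$ occurs only in the $O(\ep)$ terms. Since $W=O(\ep)$, \eqref{bd} gives at order $\ep^k$
\[
(\del_\eta^2+\ell)W_k=\text{known},\qquad \del_\eta W_k|_{\eta=0}=(\Pi\zeta_{k-1}-\del_n\zeta_{k-1})Q'+\text{known}.
\]
The data decay, and the condition of Lemma \ref{model}(ii) becomes
\begin{equation}\label{r2}
\del_n\zeta_{k-1}-\Pi\zeta_{k-1}=\text{known}\quad\text{on }\del\Gamma .
\end{equation}

\emph{Mass.} At order $\ep^0$ the mass condition is \eqref{vol}. The outer values $h^\pm+\sum\ep^ju_j^\pm$ contribute known terms at order $\ep^k$. The difference between $u$ and these values has integral $\ep\int_\Gamma(\text{const}-[h]\zeta)+O(\ep^2)$, to which $\ep^jW_j$ contributes from order $\ep^{j+2}$ on. Hence the condition at order $\ep^k$ is
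\begin{equation}\label{r3}
\int_\Gamma\zeta_{k-1}=\text{known}.
\end{equation}

Equations \eqref{r1}--\eqref{r3} form an elliptic problem of index zero for $(\zeta_{k-1},c_{k+1})$. Its kernel on invariant functions is trivial by $\cG$-nondegeneracy. So it has a unique smooth invariant solution, and Lemma \ref{model} gives $U_{k+1}$ and $W_k$. This completes the induction.

Now truncate the series at a high order. Join $U$ to its outer values by a fixed cut-off in $r$, and multiply $W$ by fixed cut-offs in $r$ and $y$. The cut-offs cause exponentially small errors. The Taylor remainders are high powers of $\ep$ times bounded functions, and each differentiation costs at most $\ep^{-1}$. The remaining error $E(s',r)$ in the Neumann condition is a high power of $\ep$ times a function that decays in $z$. We remove it by subtracting $y\chi(y)E/(\del_ny)|_{y=0}$, where $\chi$ is a cut-off equal to $1$ near $0$. This gives (a) and (b). Part (c) follows by differentiating $Q(z)+\ep U_1+\ep W_1+\cdots$.
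\end{proof}

\subsection{Linearization around the layer}

In this subsection nondegeneracy is not used. Let $(\hat u,\hat c)$ satisfy (a)--(c), and let $(u,c)$ lie within $O(\ep^3)$ of it in the maximum norm. Evaluate the derivatives of $f$ at $(u,c-\delta u)$, and put
\[
a=f_u-\delta f_v,\qquad b=f_v,\qquad L=\ep^2\Delta+a,\qquad B(\vp,\tilde\vp)=\ep^2\ip{\nabla\vp}{\nabla\tilde\vp}-\ip{a\vp}{\tilde\vp}.
\]
Here $L$ carries the Neumann condition, and $\ip\cdot\cdot$ and $\|\cdot\|$ refer to $L^2(\Omega)$ or $L^2(\Gamma)$.

We use a decomposition of the type found in \cite{Ch,AM}. Each $\vp\in H^1(\Omega)$ is uniquely of the form
\[
\vp=\theta(s)\rho+\vp^\perp,\qquad \theta\in H^1(\Gamma),\qquad \vp^\perp\in Y:=\Bigl\{\vp\in H^1(\Omega):\int\vp\rho\,m\,dr=0\text{ for a.e. }s\Bigr\}.
\]
The two terms are orthogonal in $L^2$. Define
\[
\|\vp\|_\ep^2=\|\vp\|^2+\ep^2\|\nabla\vp\|^2,\qquad \en\vp^2=\ep^3\|\theta\|_{H^1}^2+\|\vp^\perp\|_\ep^2,\qquad |\vp|_*=\ep\|\theta\|+\|\vp^\perp\|.
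\]
Then $\|\vp\|\le C\ep^{-1}\en\vp$ and $|\vp|_*\le C\ep^{-1/2}\en\vp$. Integration in $r$ gives
\begin{equation}\label{ints}
\begin{gathered}
\ip{\theta\rho}{\tilde\theta\rho}=\ep\sigma\ip\theta{\tilde\theta}+O(\ep^2)\|\theta\|\|\tilde\theta\|,\\
\int_\Omega\theta\rho=\ep[h]\int_\Gamma\theta+O(\ep^2)\|\theta\|,\qquad \int_\Omega b\theta\rho=\ep J'\int_\Gamma\theta+O(\ep^2)\|\theta\|.
\end{gathered}
\end{equation}
The trace theorem on the level sets of $r$ gives
\begin{equation}\label{trace}
\int_\Omega|p||\vp|\le C\|p\|_{H^1}|\vp|_*\qquad(p\in H^1(\Omega)).
\end{equation}

\begin{lemma}\label{form}
For small $\ep$ we have $c_*\|\vp^\perp\|_\ep^2\le B(\vp^\perp,\vp^\perp)\le C\|\vp^\perp\|_\ep^2$ and
\[
B(\vp,\tilde\vp)=\sigma\ep^3q(\theta,\tilde\theta)+B(\vp^\perp,\tilde\vp^\perp)+O(\sqrt\ep)\en\vp\,\en{\tilde\vp}.
\]
In particular, there is $C_0$ such that
\begin{equation}\label{coer}
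B(\vp,\vp)+C_0\ep^2\|\vp\|^2\ge c_*\en\vp^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may take all functions real. A change of $a$ by $O(\ep^3)$ changes $B$ by $O(\ep)\en\vp\,\en{\tilde\vp}$, so we may also assume $(u,c)=(\hat u,\hat c)$.

Let $\chi_1^2+\chi_2^2=1$ be a smooth partition with $\chi_1$ supported in the tube and equal to $1$ for $|r|\le r_0/2$. Up to $O(\ep^2)\|\vp^\perp\|^2$, the value of $B$ at $\vp^\perp$ is the sum of its values at $\chi_1\vp^\perp$ and $\chi_2\vp^\perp$. On the support of $\chi_2$ we have $a\le-c_*$. In the tube,
\[
|\nabla\vp|^2\ge(1-Cr_0)|\del_r\vp|^2,\qquad m=1+O(r_0),\qquad a=f_u(Q,v^*)+O(\ep),
\]
and on each fibre $\int\chi_1\vp^\perp Q'\,dz=O(\ep)\|\chi_1\vp^\perp\|_{L^2(dz)}$. For small $r_0$, \eqref{gap} therefore gives $B(\vp^\perp,\vp^\perp)\ge c_*\|\vp^\perp\|^2$. The bounds in $\|\cdot\|_\ep$ follow because $a$ is bounded.

Next differentiate in $r$ the equation and the boundary condition for $\hat u$. By \eqref{lap}, \eqref{bd} and (c),
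\begin{align*}
\ep^2\Delta\rho+a\rho&=-\ep^2\bigl[(\del_r\Delta r)\rho+2\del_r(rZ^i)\del_i\rho+\ep(\del_r\Delta_r)\hat u\bigr]+O(\ep^{N+6})\\
&=\ep^2\bigl[|A|^2Q'+2(Z\cdot\nabla\zeta_0)Q''+O(\ep e_1+e_2)\bigr]+O(\ep^{N+6}),\\
\del_n\rho&=-\del_r(n\cdot\nabla r)\rho-\ep(\del_rn^i)\del_i\hat u=-\Pi Q'+O(\ep e_1).
\end{align*}
Integration by parts gives, for $p\in H^1(\Omega)$,
\begin{equation}\label{gs}
B(\theta\rho,p)=\ep^2\int_\Omega(\rho\nabla\theta\cdot\nabla p-p\nabla\theta\cdot\nabla\rho)-\int_\Omega\theta p(\ep^2\Delta\rho+a\rho)+\ep^2\int_{\del\Omega}\theta p\,\del_n\rho .
\end{equation}

Take $p=\tilde\theta\rho$. The first integrand is then $\rho^2\nabla\theta\cdot\nabla\tilde\theta$. Using $\int Q'Q''=0$ and $\int_\Gamma e^{-\kappa y/\ep}\theta^2\le C\ep\|\theta\|_{H^1}^2$, we find
\[
B(\theta\rho,\tilde\theta\rho)=\sigma\ep^3q(\theta,\tilde\theta)+O(\ep^4)\|\theta\|_{H^1}\|\tilde\theta\|_{H^1}.
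\]

Now take $p\in Y$. We have $|\nabla\theta\cdot\nabla\rho|\le Ce_1|\nabla\theta|$ and
\[
\rho\nabla\theta\cdot\nabla p=\rho\,g^{ij}(s,0)\,\del_i\theta\,\del_jp+O(\ep e_1|\nabla\theta||\nabla p|).
\]
Differentiating the orthogonality relation gives $\int\rho m\,\del_jp\,dr=-\int\del_j(\rho m)\,p\,dr$, where $\del_j(\rho m)=O(e_1)$. Hence the integrals over $\Omega$ in \eqref{gs} contribute $O(\ep^{5/2})\|\theta\|_{H^1}\|p\|_\ep$. Since $\|p\|_{L^2(\del\Omega)}\le C\ep^{-1/2}\|p\|_\ep$, the boundary term is $O(\ep^2)\|\theta\|_{H^1}\|p\|_\ep$. Thus $B(\theta\rho,p)=O(\sqrt\ep)\en{\theta\rho}\,\en p$.

This proves the expansion. Inequality \eqref{coer} follows from it and from $q(\theta,\theta)\ge\frac12\|\nabla\theta\|^2-C\|\theta\|^2$.
\end{proof}

To include the mass constraint, we consider the operator
\[
\cB(\lam)(\vp,w_0)=\bigl((\lam-L)\vp-bw_0,\ |\Omega|(w_0+\tau P_0\vp)\bigr)
\]
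from $H^1(\Omega)\times\mathbb C$ to its dual. Put
\begin{equation}\label{scale}
\lam=\ep^2\mu,\qquad \vp=\ep^{-3/2}\theta\rho+\vp^\perp,\qquad w_0=\ep^{1/2}\beta,
\end{equation}
and scale the test functions in the same way. We give $H^1(\Gamma)\times\mathbb C\times Y$ the product norm, with $\|\cdot\|_\ep$ on $Y$. Lemma \ref{form} and \eqref{ints} show that, in operator norm and uniformly for bounded $\mu$,
\begin{equation}\label{limit}
\cB(\ep^2\mu)=\cB_0(\mu)\oplus B|_Y+O(\sqrt\ep).
\end{equation}
Here $\cB_0(\mu)$ is the operator on $H^1(\Gamma)\times\mathbb C$ with the form
\[
\sigma\bigl(\mu\ip\theta{\tilde\theta}+q(\theta,\tilde\theta)\bigr)-J'\ip\beta{\tilde\theta}+[h]\ip\theta{\tilde\beta},
\]
in which $\beta$ and $\tilde\beta$ are read as constant functions on $\Gamma$.

Splitting $\theta$ into its mean and its mean-free part makes $\cB_0(\mu)$ triangular. Two diagonal entries are nonzero constants, since $J'[h]\ne0$. The third is $\sigma(\mu+q)$ on functions of mean zero. So $\cB_0(\mu)$ fails to be invertible exactly at $\mu=-\Lambda_j$, with the multiplicity of $\Lambda_j$.

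\subsection{Exact solutions}

We call a family of solutions of \eqref{stat} a \emph{layer solution along $\Gamma$} if it lies within $O(\ep^3)$, in the maximum norm, of a pair satisfying (a)--(c). With $v=c-\delta u$, it has the limits stated in Theorem \ref{main}.

\begin{theo}\label{exist}
If $\Gamma$ is a $\cG$-nondegenerate interface, then a $\cG$-invariant layer solution along $\Gamma$ exists for all small $\ep$.
\end{theo}

\begin{proof}
Linearize at the pair $(\hat u,\hat c)$ of Lemma \ref{approx}, and work with invariant functions. By \eqref{limit}, $\cB(0)$ has a uniformly bounded inverse in the variables \eqref{scale}. Hence $\cB(0)(\vp,w_0)=(F,e)$ implies $\|\vp\|+|w_0|\le C\ep^{-2}(\|F\|+|e|)$. Elliptic estimates on balls of radius $\ep$ then give
\[
\|\vp\|_\infty+|w_0|\le C\ep^{-2-N/2}(\|F\|_\infty+|e|).
\]
For $(u,c)=(\hat u+\vp,\hat c+w_0)$, problem \eqref{stat} says that $\cB(0)(\vp,w_0)$ equals a residual of size $O(\ep^{N+6})$ plus a quadratic remainder. After applying $\cB(0)^{-1}$, we obtain a contraction on a ball of radius $C\ep^{4+N/2}$ in $C(\overline\Omega)\times\mathbb R$. Its fixed point is the required solution.
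\end{proof}

\section{Stability analysis of transition layer solutions}

In this section $D$ is fixed, and we linearize at a layer solution along an interface $\Gamma$, which may be degenerate. Perturbations are not assumed to be symmetric.

\subsection{Preliminaries}

We use the operator Rouch\'e theorem \cite{GS}. Let $T$ and $\tilde T$ be analytic families of Fredholm operators near the closure of a bounded plane domain with piecewise smooth boundary. Suppose that, on the boundary, $T$ is invertible and $\|T^{-1}(\tilde T-T)\|<1$. Then $T$ and $\tilde T$ have equally many characteristic values inside, counted with multiplicity. Multiplicities are unchanged by invertible analytic factors, and hence by Schur complements. For $\lam-\cL^\ep$ they are the algebraic multiplicities of the eigenvalues.

With $w=\psi+\delta\vp$, the eigenvalue problem on $X$ reads
\[
(\lam-L)\vp=bw,\qquad \lam(\tau\vp+w)=D\Delta w,\qquad P_0(\tau\vp+w)=0 .
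\]
Let $G(\lam)=(\lam-D\Delta)^{-1}(I-P_0)$, with the Neumann condition. This operator is analytic for $\re\lam>-c_*$, and it is uniformly bounded from $(H^1)^*$ to $H^1$ for $\re\lam\ge-c_*/2$. Put $K(\lam)=P_0+\lam G(\lam)$. Applying $G(\lam)$ to the second equation, we obtain the equivalent system
\begin{equation}\label{pencil}
(\lam-L)\vp-bw=0,\qquad w+\tau K(\lam)\vp=0 .
\end{equation}
There are two useful Schur complements. Eliminating $w-P_0w$ gives $\cB(\lam)$, with $\tau\lam bG(\lam)\vp$ added to its first component. If $\lam-L$ is invertible, eliminating $\vp$ gives
\[
S(\lam)=I+\tau K(\lam)(\lam-L)^{-1}b .
\]
In the same way, $\lam-\cL^0$ reduces, near $\{\re\lam\ge0\}$, to
\[
S^0(\lam)=I+K(\lam)(\lam-f_u^*)^{-1}f_v^* .
\]
Both operators are compact perturbations of the identity, and by elliptic regularity we may consider them on $L^2$ or on $H^1$. Note that $S^0(0)$ is a rank-one perturbation of $I$ with determinant $M$. Thus $0$ is an eigenvalue of $\cL^0$ exactly when $M=0$.

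If $\re\lam\ge0$ and $|\lam|\ge4C_0\ep^2$, then \eqref{coer} gives
\begin{equation}\label{res}
\bigl|\lam\|\vp\|^2+B(\vp,\vp)\bigr|\ge c_*\bigl(|\lam|\|\vp\|^2+\en\vp^2\bigr).
\end{equation}
In particular, $\|(\lam-L)^{-1}\|\le C/|\lam|$ on $L^2$.

\subsection{Properties of eigenvalues}

We treat three ranges of $|\lam|$ in turn.

\begin{prop}\label{small}
Fix $R>0$ different from all $|\Lambda_j|$. For small $\ep$, the eigenvalues of $\cL^\ep$ with $|\lam|\le R\ep^2$ are $\lam_j=-\ep^2(\Lambda_j+o(1))$, one for each $j$ with $|\Lambda_j|<R$.
\end{prop}

\begin{proof}
By \eqref{trace},
\begin{equation}\label{nonloc}
|\ip{bG(\lam)\vp}{\tilde\vp}|\le C|\vp|_*|\tilde\vp|_* .
\end{equation}
So the term $\tau\lam bG(\lam)$ has norm $O(\ep)$ in the variables \eqref{scale}, and \eqref{limit} remains true when it is added. Now apply the operator Rouch\'e theorem on $|\mu|=R$ and on small circles around the points $-\Lambda_j$.
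\end{proof}

The next range contains the critical eigenvalue of \cite{KTI,IK}. As in the SLEP method \cite{NF}, we separate the contribution of the layer from that of the bulk. Put
\[
\gamma=\frac{[h]J'|\Gamma|}{\sigma|\Omega|},\qquad \omega=1+\frac\ep{|\lam|},\qquad \Sigma_R=\{\re\lam\ge0,\ R\ep^2\le|\lam|\le1/R\}.
\]

\begin{prop}\label{middle}
For large $R$ and small $\ep$, the Schur complement of $S(\lam)$ on the constant functions is defined on $\Sigma_R$. It is an analytic scalar function $E(\lam)$ satisfying
\begin{equation}\label{E}
|E(\lam)-M-\gamma\ep/\lam|\le C(R^{-1/2}+\ep^{1/4})\,\omega,
\end{equation}
where $C$ is independent of $R$. If $M\ne0$, then $\cL^\ep$ has no eigenvalue on $\del\Sigma_R$. In this case it has exactly one eigenvalue in $\Sigma_R$ if $J'M<0$, and none if $J'M>0$.
\end{prop}

\begin{proof}
Let $\vp=(\lam-L)^{-1}(bw)=\theta\rho+\vp^\perp$. By \eqref{ints}, \eqref{res} and \eqref{trace},
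\[
|\vp|_*^2\le C\omega\bigl(|\lam|\|\vp\|^2+\en\vp^2\bigr)\le C\omega\|w\|_{H^1}|\vp|_* .
\]
Therefore
\begin{equation}\label{apriori}
|\vp|_*\le C\omega\|w\|_{H^1},\qquad \en\vp\le C\sqrt\omega\,\|w\|_{H^1}.
\end{equation}
It follows that $P_0(\lam-L)^{-1}b$ has norm $O(\omega)$ on $H^1$, and that $\lam G(\lam)(\lam-L)^{-1}b$ has norm $O(|\lam|\omega)=O(|\lam|+\ep)$. So the mean-free block of $S(\lam)$ is close to the identity, and
\begin{equation}\label{E1}
E(\lam)=1+\tau P_0\vp+O\bigl((|\lam|+\ep)\omega\bigr),\qquad\text{where now }\vp=(\lam-L)^{-1}b .
\end{equation}

We first test $(\lam-L)\vp=b$ with $\rho$. Lemma \ref{form} and \eqref{apriori} give $|B(\vp,\rho)|\le C\ep^{3/2}\sqrt\omega$. By \eqref{ints},
\[
\lam\Bigl(\ep\sigma\int_\Gamma\theta+O(\ep\omega)\Bigr)=\ep J'|\Gamma|+O(\ep\sqrt{\ep\omega}).
\]
Using \eqref{ints} again, we obtain
\begin{equation}\label{E2}
P_0(\theta\rho)=\gamma\ep/\lam+O(\omega\sqrt{\ep\omega}).
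\end{equation}

Next we test with $p=-\chi_\ep/f_u^*$. Here $\chi_\ep$ vanishes for $|r|\le\sqrt\ep$, equals $1$ outside $\{|r|<2\sqrt\ep\}$, and satisfies $0\le\chi_\ep\le1$ and $\|\nabla\chi_\ep\|\le C\ep^{-1/4}$. On the support of $p$ we have $a=f_u^*+O(\ep)$ and $b=f_v^*+O(\ep)$, while $\rho$ and $\nabla\rho$ are smaller than any power of $\ep$. Hence, by \eqref{apriori},
\[
\int_\Omega\chi_\ep\vp^\perp=-\int_\Omega\frac{f_v^*}{f_u^*}+O\bigl((\sqrt\ep+|\lam|)\sqrt\omega\bigr).
\]
The Cauchy--Schwarz inequality gives $\int(1-\chi_\ep)\vp^\perp=O(\ep^{1/4}\sqrt\omega)$. Thus
\begin{equation}\label{E3}
P_0\vp^\perp=M-1+O\bigl((\ep^{1/4}+|\lam|)\sqrt\omega\bigr).
\end{equation}
Since $\ep\omega\le\ep+1/R$ on $\Sigma_R$, the formulas \eqref{E1}--\eqref{E3} prove \eqref{E}.

Let $M\ne0$. For small $\ep$ we have $|M+\gamma\ep/\lam|\ge c_*\omega$ on $\del\Sigma_R$, with $c_*$ independent of $R$. Indeed, on $i\mathbb R$ one term is real and the other is imaginary, and on each arc one term dominates. Rouch\'e's theorem now gives the count.
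\end{proof}

\begin{prop}\label{large}
As $\ep\to0$, $S(\lam)\to S^0(\lam)$ in operator norm on $L^2$, uniformly on compact subsets of $\{\re\lam\ge0\}\setminus\{0\}$. Moreover, $\|S(\lam)-I\|+\|S^0(\lam)-I\|\le C/|\lam|$ for $\re\lam\ge0$, $|\lam|\ge1$.
\end{prop}

\begin{proof}
The last assertion follows from \eqref{res} and $\|K(\lam)\|\le1$. For $p\in C_c^\infty(\Omega\setminus\Gamma)$ we have $(\lam-L)p\to(\lam-f_u^*)p$ in $L^2$. By density and \eqref{res}, $(\lam-L)^{-1}\to(\lam-f_u^*)^{-1}$ strongly. Also $b\to f_v^*$ boundedly almost everywhere. Since $K(\bar\lam)$ is compact, the adjoints $\tau b(\bar\lam-L)^{-1}K(\bar\lam)$ of $S(\lam)-I$ converge in norm. Equicontinuity in $\lam$ makes the convergence uniform.
\end{proof}

The role of (A3) is explained by the following result.

\begin{prop}\label{bulk}
Let $g^\pm$ be the value of $f_v^*-f_u^*$ on $\Omega_\pm$. If $g^+,g^-\ge0$ and they are not both zero, then $M>0$ and $\cL^0$ has no eigenvalue with $\re\lam\ge0$. If $g^+<0$ or $g^-<0$, then $\cL^0$ has a positive eigenvalue for all small $D$.
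\end{prop}

\begin{proof}
Let $\alpha^\pm>0$ be the value of $-f_u^*$ on $\Omega_\pm$. For $\lam\ne0$ with $\re\lam\ge0$, the eigenvalue problem is
\[
-D\Delta\psi+V_\lam\psi=0,\qquad V_\lam=\frac{\lam(\lam+g^\pm)}{\lam+\alpha^\pm}\quad\text{on }\Omega_\pm .
\]
Suppose $g^\pm\ge0$. If $\lam>0$, then $V_\lam>0$. If $\im\lam>0$, then $0<\arg(\lam+g^\pm)\le\pi/2$ and $0<\arg(\lam+\alpha^\pm)<\arg\lam\le\pi/2$, so $\im V_\lam>0$. In both cases, testing with $\psi$ gives $\psi=0$. The case $\im\lam<0$ follows by conjugation. Finally $M=\sum_\pm|\Omega_\pm|g^\pm/(\alpha^\pm|\Omega|)>0$, which excludes $\lam=0$.

Suppose instead that, say, $g^+<0$, and fix $\lam_0\in(0,-g^+)$. For small $D$, the lowest eigenvalue of $-D\Delta+V_\lam$ is negative at $\lam_0$. It is positive for large $\lam$, so it vanishes at some $\lam>\lam_0$.
\end{proof}

\begin{theo}\label{outer}
Suppose that $\cL^0$ has no eigenvalue on $i\mathbb R$, and let $R$ be large. For small $\ep$, all eigenvalues of $\cL^\ep$ with $\re\lam\ge0$ and $|\lam|\ge R\ep^2$ have positive real part, and their number is $\mathbf 1_{\{J'M<0\}}+\cN(\cL^0)$.
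\end{theo}

\begin{proof}
The hypothesis gives $M\ne0$. For large $R$, the operator $S^0(\lam)$ is thus invertible for $|\lam|\le1/R$. Proposition \ref{middle} accounts for $\Sigma_R$. Proposition \ref{large} and the operator Rouch\'e theorem account for $\{\re\lam\ge0,\ |\lam|\ge1/R\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence is Theorem \ref{exist} with trivial $\cG$.

(i) If $i(\Gamma)>0$, apply Proposition \ref{small}. An eigenvalue of $\cL^0$ with positive real part is isolated, because $S^0$ is analytic and invertible for large $|\lam|$. It persists by Proposition \ref{large}.

Let $J'<0$, and consider $S(\lam)$ on real functions for real $\lam\ge R\ep^2$. Its Leray--Schauder index is $+1$ for large $\lam$. At $\lam=R\ep^2$ its mean-free block is close to $I$, so the index is the sign of $E(R\ep^2)$. By \eqref{E} this sign is $-1$ for small $\ep$, whatever the value of $M$. Hence $S(\lam)$ is singular for some $\lam>R\ep^2$.

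(ii) Take $R>|\Lambda_1|$ large and different from all $|\Lambda_j|$. Proposition \ref{small} and Theorem \ref{outer} give \eqref{count} and exclude eigenvalues on $i\mathbb R$. If $M<0$, then the index of $S^0(\lam)$ is $-1$ at $\lam=0$ and $+1$ for large $\lam$, so $\cN(\cL^0)\ge1$. Thus $\cN(\cL^0)=0$ forces $M>0$, and the stability criterion follows from \eqref{count}.

(iii) This follows from (ii) and Proposition \ref{bulk}.
\end{proof}

\section{Examples}

\subsection{Stable case}

\begin{example}[Stability without (A3)]\label{ex1}
Let $f=u-u^3+(1-4u)v$ and $v^*=\xi=0$. Let $\Gamma$ be nondegenerate with $i(\Gamma)=0$, for instance the midpoint of an interval. Then $h^\pm=\pm1$, $|\Omega_+|=|\Omega_-|$, $J'=2$ and $f_u^*=-2$. The function $f_v^*$ equals $-3$ on $\Omega_+$ and $5$ on $\Omega_-$. So (A3) fails, and $M=3/2$.

As $D\to\infty$, $S^0(\lam)$ tends to $I+(\lam+2)^{-1}P_0f_v^*$, uniformly for $\re\lam\ge0$. The limit has determinant $(\lam+3)/(\lam+2)$ and a uniformly bounded inverse. Hence, for fixed large $D$ and small $\ep$, the layer is stable, although $\Omega_+$ is filled with an unstable homogeneous state. For fixed small $D$ it is unstable by Proposition \ref{bulk}. Since $M\ne0$ for every $D$, the bulk operator loses its stability through nonzero imaginary eigenvalues.
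\end{example}

In the rest of this subsection we assume (A3) and $J'>0$.

\begin{example}[Ellipses]
Let $\Gamma$ be an axis of an ellipse, of length $2l$, and let the other axis have length $2l'$. This corresponds to $\xi=v^*+(h^++h^-)/2$. Here $\Pi=l/l'^2$. Among odd functions with a given value at $s=l$, the integral $\int\theta'^2$ is minimized by a multiple of $s$. Among even functions of mean zero it is minimized by a multiple of $s^2-l^2/3$. The values of $q$ on these two functions are $2l(1-\Pi l)$ and $\frac89l^3(3-\Pi l)$. Hence $\cN(\cL^\ep)$ equals $0$, $1$ or $2$ according as $(l/l')^2$ lies in $(0,1)$, $(1,3)$ or $(3,\infty)$. In particular, the minor axis carries a stable layer.
\end{example}

\begin{prop}
Fix $\xi$. In the $C^\infty$ topology, an open and dense set of bounded smooth planar domains has an interface with $\Lambda_1>0$, and hence a stable layer solution for small $\ep$.
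\end{prop}

\begin{proof}
Openness follows from the implicit function theorem. For density, let $\Omega_+$ minimize the relative perimeter under \eqref{vol}. Its relative boundary $\Gamma$ consists of finitely many disjoint arcs of the same constant curvature, orthogonal to $\del\Omega$, and $q\ge0$ on functions of mean zero; see \cite{SZ}. No arc is a full circle. Otherwise we could translate it until it touches $\del\Omega$ or another arc, which contradicts this regularity.

Bend $\del\Omega$ slightly near $\del\Gamma$, keeping these points and the tangents there, so that $\Pi$ decreases by a small $t>0$. Restore \eqref{vol} by a small change of $\del\Omega$ away from $\Gamma$. The new form is $q+t\int_{\del\Gamma}\theta^2$.

Suppose that it vanishes at some $\theta$ of mean zero. Then $\theta=0$ on $\del\Gamma$, and $\theta$ minimizes $q$. So $\theta''+H^2\theta=k$ with the same constant $k$ on all arcs, and $\theta'=0$ on $\del\Gamma$. On each arc, $\theta=k(1-\cos Hs)/H^2$, or $\theta=ks^2/2$ if $H=0$. This function has one sign, so $\theta=0$. Hence the new form has $\Lambda_1>0$.
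\end{proof}

\begin{example}[Polarized states in a ball]
Let $\Omega$ be the unit ball, $N\ge2$. For every $\xi$ there is an interface $\Gamma$ that is a spherical cap or an equatorial disc. It minimizes the relative perimeter \cite{BS}, so $\Lambda_1\ge0$. Let $\cG=O(N-1)$ fix its axis, which we take to be the $x_N$-axis.

On a cap with polar angle $\vartheta\le\vartheta_0$, the radius is $\cot\vartheta_0$. The invariant solutions of $(\Delta_\Gamma+|A|^2)\theta=\text{const}$ are spanned by $1$ and $\cos\vartheta$. The boundary condition $\del_n\theta=\theta$ selects the multiples of $\cos\vartheta-1/\cos\vartheta_0$. On the disc one finds the multiples of $1+|x|^2$. These functions have one sign, so $\Gamma$ is $\cG$-nondegenerate and Theorem \ref{exist} applies.

In the first angular mode, the functions $x_1,\dots,x_{N-1}$ come from rotations and are null for $q$. Their profile is positive, so they are the ground states of this mode. It follows that $q$ is positive on all higher modes, and $\Lambda_1=\dots=\Lambda_{N-1}=0<\Lambda_N$.

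By Proposition \ref{small} and Theorem \ref{outer}, exactly $N-1$ eigenvalues of $\cL^\ep$ are $o(\ep^2)$, and all others have negative real part. Rotating the solution produces $N-1$ independent null vectors, so these $N-1$ eigenvalues vanish and are semisimple. Thus, for every admissible mass, the solution is stable modulo rotations.
\end{example}

\subsection{Unstable case}

Here (A3) is not assumed. Let $\Omega=(0,1)$ and $k\ge2$. Reflecting the single layer solution on $(0,1/k)$ repeatedly, we obtain a layer solution along a set $\Gamma$ of $k$ points. Its instability is predicted by the formal coarsening theory of \cite{WBF}; the scalar analogue of its small eigenvalues appears in \cite{CP}.

\begin{theo}
For small $\ep$, this solution has $k-1$ eigenvalues with $0<\re\lam\le|\lam|\le e^{-c_*/\ep}$. If $\cL^0$ has no eigenvalue on $i\mathbb R$, then
\[
\cN(\cL^\ep)=k-1+\mathbf 1_{\{J'M<0\}}+\cN(\cL^0).
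\]
\end{theo}

\begin{proof}
Since $q=0$, Proposition \ref{small} gives exactly $k-1$ eigenvalues with $|\lam|\le R\ep^2$. By Theorem \ref{outer}, it suffices to locate them.

Lemma \ref{form} shows that $L$ has at most $k$ eigenvalues above $-c_*$. The function $u_x$ solves $\ep^2u_{xxx}+au_x=0$ and vanishes at the points $j/k$. By the maximum principle it is exponentially small away from $\Gamma$, and by the equation so is $u_{xx}$. Cutting it off around each layer gives $k$ approximate eigenfunctions with disjoint supports. So $L$ has $k$ exponentially small eigenvalues. They are positive by Sturm's comparison theorem, because $u_x$ is a Dirichlet eigenfunction for the eigenvalue $0$ with at least $k-1$ interior zeros. Let $P$ be the spectral projection onto them. On its range, \eqref{coer} gives $|\vp|_*\le C\sqrt\ep\|\vp\|$.

The reflections of functions on $(0,1/k)$ form a subspace that reduces \eqref{pencil}. On it we have the single layer problem, which has no eigenvalue with $|\lam|\le R\ep^2$ by Proposition \ref{small}. So our eigenfunctions are orthogonal to this subspace. In particular $P_0\vp=0$, and
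\[
(\lam-L)\vp+\tau\lam bG(\lam)\vp=0 .
\]
Applying $I-P$ gives $\|(I-P)\vp\|\le C|\lam|\|P\vp\|$, so $P\vp\ne0$. Pairing the equation with $P\vp$ and using \eqref{nonloc}, we get
\[
\lam(1+O(\ep))\|P\vp\|^2=\ip{LP\vp}{P\vp}.
\]
The right-hand side is $\|P\vp\|^2$ times a positive, exponentially small number. This proves the claim.
\end{proof}

The last result needs neither bistability nor small $\ep$. As in the scalar argument of Casten and Holland \cite{CH}, it starts from a derivative of the solution.

\begin{prop}
Let $\Omega$ be the unit ball, $N\ge2$, and let $f$ be smooth and $\ep,D>0$. If the profile $u(|x|)$ of a radial stationary solution satisfies $u'\ne0$ on $(0,1)$, then $\cL^\ep$ has a positive real eigenvalue.
\end{prop}

\begin{proof}
We work with real functions of the form $\vp(|x|)x_1/|x|$, which have mean zero. In this class, $\del_{x_1}u$ is a Dirichlet eigenfunction of $\ep^2\Delta+a$ for the eigenvalue $0$. It is the principal one, since $u'\ne0$.

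The Dirichlet form domain has codimension one in the Neumann form domain. Moreover, $0$ is not a Neumann eigenvalue, because the solution that is regular at the origin cannot have zero Cauchy data at $|x|=1$. So in this class $L$ is invertible and has exactly one positive eigenvalue.

Fix $C>\max a$. The operator $(C-L)^{-1}(\lam-L+\tau\lam bG(\lam))$ is a compact perturbation of $I$, and its Leray--Schauder index at $\lam=0$ is $-1$. For large $\lam$ the index is $+1$, since the bounded term $\tau\lam bG(\lam)$ can then be removed by a homotopy of invertible operators. Hence the operator is singular for some $\lam>0$.
\end{proof}

Radial single layers, such as those of \cite{HLY} or those given by Theorem \ref{exist} with $\cG=O(N)$, satisfy this hypothesis. Indeed, $\ep u'$ is close to $\pm Q'$ in the core of the layer, and the maximum principle applies to $u'$ outside it, where $a<0$. These solutions are therefore unstable for $N\ge2$, for either sign of $J'$.

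\section{Concluding remarks}

We have shown that the stability of a transition layer in \eqref{sys} is decided by the index of the interface, the sign of $J'(v^*)$ and the spectrum of the bulk operator. The criterion of \cite{KTI,IK} is the case in which the first and the last of these give no instability.

Three cases are not settled here. First, we do not construct layers near a degenerate interface unless symmetry removes the degeneracy. So we obtain stable layers in generic planar domains and in balls, but not in every domain. Second, if $J'>0$, $i(\Gamma)=0$, $\cN(\cL^0)=0$ and $\cL^0$ has an eigenvalue on $i\mathbb R$, then our leading-order analysis does not decide stability. Example \ref{ex1} suggests that oscillating layers bifurcate at such points. Third, existence holds uniformly for $D\ge D_0\ep$, but \eqref{count} is proved only for fixed $D$. When $D$ is of order $\ep$, the term $\tau\lam bG(\lam)$ is no longer negligible in Proposition \ref{small}, and we expect a nonlocal eigenvalue problem on $\Gamma$.

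\end{document}
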